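\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\h}{\mathbf H}
\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\Tr}{\mathrm{t}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Strongly singular Radon transforms]
{An elementary approach to strongly singular Radon transforms on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{44A12, 42B20, 43A80}
\keywords{Strongly singular integrals, Radon transforms, fold singularities}

\begin{abstract}
We give a short, elementary proof of the sharp $L^2$ theorem of Laghi and Lyall for strongly singular Radon transforms on the Heisenberg group. The theory of folding canonical relations is replaced by one decomposition into equal cubes, on which the phase is in effect a cubic polynomial. We also show that the theorem, as originally stated, fails for certain non-radial quadratic phases. We determine the exceptions exactly, and our proof covers every other case.
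\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

This article concerns Radon transforms on the Heisenberg group $\h^n$ whose kernels are too singular for Calder\'on--Zygmund theory, but oscillate rapidly at the singularity. Our purpose is to find, by elementary means, how much singularity a given oscillation can compensate for on $L^2$.

\subsection{The operators and the main result}

We identify $\h^n$ with $\R^{2n}\times\R$, with the product
\[(x,t)\cdot(y,s)=(x+y,\,t+s-2\,x^\Tr Jy),\qquad J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.\]
Geller and Stein \cite{GS} proved that group convolution with $K(x)\delta(t)$ is bounded on $L^p$, $1<p<\infty$, when $K$ is a Calder\'on--Zygmund kernel. Lyall \cite{Ly} replaced $K$ by a strongly singular kernel of the type studied by Wainger \cite{W} and Fefferman \cite{F}, and obtained sharp $L^2$ results for radial surfaces by means of the group Fourier transform. Laghi and Lyall \cite{LL} then dispensed with translation invariance. Up to a constant factor, their operators are
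\begin{equation}\label{T}
Tf(x,t)=\int_{\R^{2n}}e^{i|x-y|^{-\beta}}a(x,y)\,f\bigl(y,\,t+2\,x^\Tr Jy-\phi(x,y)\bigr)\,dy.
\end{equation}
Here $\beta>0$, $\alpha\ge0$, and the amplitude $a$ is supported in a small neighbourhood $U=\{|x-y|<\rho\}$ of the diagonal,\footnote{Neighbourhoods of other shapes are dealt with in \S\ref{remarks}.} with
\[|\p^\mu a(x,y)|\le C_\mu|x-y|^{-2n-\alpha-|\mu|}\qquad(x\ne y)\]
for all $\mu$. As in \cite{LL}, $T$ is understood as the sum of its smooth dyadic pieces. The real function $\phi$ is of one of two kinds:
\begin{itemize}
\item[(i)] $\phi$ is smooth in $U$ off the diagonal, and there $|\p^\mu\phi(x,y)|\le C_\mu|x-y|^{\kappa-|\mu|}$ for some $\kappa>2$ and all $\mu$. In this case we put $B=0$.
\item[(ii)] $\phi(x,y)=\varphi(x-y)$ with $\varphi\in C_c^\infty(\R^{2n})$ and $\nabla^2\varphi(0)=4B$, where
$B=\diag(b_1,\dots,b_n,b_1,\dots,b_n)$.
\end{itemize}

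Theorem 1 of \cite{LL} asserts that in both cases $T$ is bounded on $L^2(\h^n)$ exactly when $\alpha\le(n-1/6)\beta$. The necessity naturally presupposes that $a$ has full size. We call $a$ \emph{elliptic} if $|a(x,y)|\ge c|x-y|^{-2n-\alpha}$ for all $x\ne y$ near the origin.

The sufficiency turns out to need a condition on $B$. For $s\in\R$ and a unit vector $u\in\R^{2n}$ put
\begin{equation}\label{pq}
\begin{gathered}
D=sI+2B,\qquad q=(I+D^2)^{-1}u,\qquad p=Dq,\qquad m=u\cdot p,\\
F=|q|^2+(\beta+4)m^2-3|p|^2.
\end{gathered}
\end{equation}
We call $B$ \emph{admissible} if $F\neq0$ whenever $(\beta+2)sm=1$. By Lemma \ref{adm} below this is automatic if $\max b_i-\min b_i\le1/2$. In particular it is no restriction in case (i), or when $n=1$, or when the $b_i$ are equal, as they are for radial $\varphi$.

\begin{thm}\label{t1}
Let $\phi$ satisfy (i), or satisfy (ii) with $B$ admissible. Then $T$ is bounded on $L^2(\h^n)$ if $\alpha\le(n-1/6)\beta$. For elliptic $a$ this condition is also necessary.
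\end{thm}

\subsection{Sharpness and the exceptional phases}

Admissibility is not assumed in \cite{LL}, but it cannot be dropped. The next result shows that Theorem \ref{t1} contains every case in which the original assertion is true.

\begin{thm}\label{t2}
Let $\phi$ satisfy (i) or (ii), let $a$ be elliptic, and suppose that $T$ is bounded on $L^2(\h^n)$. Then:
\begin{itemize}
\item[(a)] $\alpha\le(n-1/6)\beta$;
\item[(b)] $\alpha<(n-1/6)\beta$ if $B$ is not admissible;
\item[(c)] $\alpha\le(n-1/4)\beta$ if $B$ is not admissible and $\varphi(x)=2\,x^\Tr Bx$ near $0$.
\end{itemize}
Matrices $B$ that are not admissible exist for every $n\ge2$ and $\beta>0$.
\end{thm}

For example, let $n=2$, $\beta=4$ and $\varphi(x)=\frac13(x_1^2+x_3^2)-\frac53(x_2^2+x_4^2)$ near $0$. For elliptic $a$ the operator is then unbounded as soon as $\alpha>7$, whereas $(n-1/6)\beta=22/3$.

\subsection{Comparison with earlier arguments}

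The analytic core of \cite{LL} is quoted there: it is the estimate of Pan and Sogge \cite{PS} for oscillatory integral operators with two-sided folds, which is based on the work of Melrose and Taylor \cite{MT} on folding canonical relations. Choi \cite{Ch} treats related operators in the same way. The other proofs of the fold estimate known to us descend from Phong and Stein \cite{PhS}; see Cuccagna \cite{Cu}, Comech \cite{Co} and the survey \cite{GrS}. They decompose dyadically in the distance to the fold, and need sharp almost orthogonality estimates at each distance.

We prove the fold estimate in \S\ref{osc} using only cubes of side $\lm^{-1/4}$, where $\lm$ is the frequency. These are small enough for quartic terms in the phase to be harmless, so that one can complete the cube and use Plancherel's theorem. They are also much larger than the critical scale $\lm^{-1/3}$, so that a crude integration by parts shows each of them to interact with boundedly many others. The distance to the fold never appears, and all changes of variables in the operator are affine. The only results quoted, beyond basic Fourier analysis, are van der Corput's lemma and the Cotlar--Stein lemma.

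The reduction in \S\ref{decomp} is that of \cite{LL}, except that we sum the dyadic pieces by the triangle inequality instead of by almost orthogonality. In \S\ref{model} an explicit formula for the null vectors replaces the study of the singular variety.

\section{Oscillatory integral operator estimates}\label{osc}

We write $\|K\|$ for the $L^2$ norm of the operator with kernel $K(x,y)$. Terms of a phase that depend only on $x$ or only on $y$ do not affect this norm, and $\equiv$ denotes equality up to such terms.

An \emph{$r$-bump} is a function $c$, supported in a ball of radius $O(r)$, with $\p^\mu c=O(r^{-|\mu|})$. It satisfies $\|\widehat c\,\|_{L^1}\lesssim1$, so Fourier inversion gives
\begin{equation}\label{bump}
\|cK\|\lesssim\|K\|.
\end{equation}
Van der Corput's lemma \cite[Ch.~VIII, \S1]{St} is used in the form
\begin{equation}\label{vdc}
\Bigl|\int_{t_1}^{t_2} e^{i(\lm t^3-\xi t)}dt\Bigr|\le C\lm^{-1/3},
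\end{equation}
with $C$ absolute. The Cotlar--Stein lemma \cite[Lemma 18.6.5]{H3} states that a finite family of operators satisfies
\begin{equation}\label{cs}
\Bigl\|\sum_\nu S_\nu\Bigr\|\le\max_\nu\sum_{\nu'}\bigl(\|S_\nu S_{\nu'}^*\|^{1/2}+\|S_\nu^*S_{\nu'}\|^{1/2}\bigr).
\end{equation}

We also need a version of the Calder\'on--Vaillancourt theorem \cite{CV}. We include its proof, which is a standard time--frequency argument.

\begin{lem}\label{cv}
Let $A$ be a smooth compactly supported function on $\R^k\times\R^k$ whose values are bounded operators on a Hilbert space $\mathcal H$. If $\|\p^\mu A\|\le M\lm^{|\mu|/2}$ for $|\mu|\le2k+1$, then the kernel $e^{i\lm x\cdot y}A(x,y)$ has norm at most $C_kM\lm^{-k/2}$ on $L^2(\R^k;\mathcal H)$.
\end{lem}

\begin{proof}
By scaling we may take $\lm=1$. For $l\in\Z^k$ let $Q_l=l+[0,1)^k$. Write
\[x\cdot y=l'\cdot x+l\cdot y+(x-l)\cdot(y-l')-l\cdot l'.\]
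Cut off $e^{i(x-l)\cdot(y-l')}A(x,y)$ near $Q_l\times Q_{l'}$ and expand it in a Fourier series of period $2\pi$. On $Q_l\times Q_{l'}$ this gives
\[e^{ix\cdot y}A(x,y)=\sum_{\xi,\eta\in\Z^k}A_{ll'}^{\xi\eta}\,e^{i(l'+\xi)\cdot x}e^{i(l+\eta)\cdot y},\qquad
\|A_{ll'}^{\xi\eta}\|\lesssim\frac{M}{(1+|\xi|+|\eta|)^{2k+1}}.\]
Apply the operator to $f$ and pair with $g$. For fixed $\xi,\eta$, Cauchy--Schwarz and Parseval give
\[\sum_{l,l'}\bigl\|\widehat{1_{Q_{l'}}f}(-l-\eta)\bigr\|_{\mathcal H}\,\bigl\|\widehat{1_{Q_l}g}(l'+\xi)\bigr\|_{\mathcal H}\lesssim\|f\|_2\|g\|_2,\]
and it remains to sum over $\xi,\eta$.
\end{proof}

\begin{defn}\label{fold}
Let $\Phi$ be real and smooth near $P\in\R^d\times\R^d$. We call $P$ \emph{non-degenerate} if the matrix $\Phi_{xy}=(\p_{x_k}\p_{y_l}\Phi)$ is invertible at $P$. We call $P$ a \emph{fold point} if $\Phi_{xy}(P)$ has rank $d-1$ and, for non-zero $v,w$ with $\Phi_{xy}(P)v=0$ and $w^\Tr\Phi_{xy}(P)=0$, neither of the numbers
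\begin{equation}\label{third}
(w\cdot\nabla_x)^2(v\cdot\nabla_y)\Phi(P),\qquad(w\cdot\nabla_x)(v\cdot\nabla_y)^2\Phi(P)
\end{equation}
vanishes.
\end{defn}

This is the usual two-sided fold condition written in coordinates. The two estimates below are due to H\"ormander \cite{H} and to Pan and Sogge \cite{PS} respectively; our contribution is the proof.

\begin{propn}\label{oio}
Let $\Phi_0$ be real and smooth on an open set $\Omega\subset\R^d\times\R^d$, $d\geq2$, and let $P\in\Omega$ be a non-degenerate point or a fold point of $\Phi_0$. There are a ball $V$ centred at $P$ and an $\epsilon>0$ such that, for smooth real $\Phi$ with $\|\Phi-\Phi_0\|_{C^3(\Omega)}\le\epsilon$, for $\Psi\in C_c^\infty(V)$ and for $\lm\ge1$,
\[\|e^{i\lm\Phi}\Psi\|\le\begin{cases}C\lm^{-d/2}&\text{if $P$ is non-degenerate,}\\ C\lm^{-d/2+1/6}&\text{if $P$ is a fold point.}\end{cases}\]
The constant $C$ depends only on $\Phi_0$, $P$ and bounds for the derivatives of $\Phi$ and $\Psi$ up to an order determined by $d$.
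\end{propn}

\begin{proof}
Suppose first that $P$ is a fold point, and write $x=(x',x_d)$, $y=(y',y_d)$. After affine changes of $x$ and of $y$ we have $P=0$ and $(\Phi_0)_{xy}(0)=\diag(I_{d-1},0)$. By taking $V$ and $\epsilon$ small we ensure that, on the double of $V$, the matrix $\Phi_{xy}$ and the third derivatives of $\Phi$ are as close as we wish to those of $\Phi_0$ at $0$. In particular
\begin{equation}\label{nonzero}
|\Phi_{x_dx_dy_d}|\approx1,\qquad|\Phi_{x_dy_dy_d}|\approx1.
\end{equation}

We may assume that $\lm$ is large. Put
\[r=\lm^{-1/4}.\]
A partition of unity splits $\Psi$ into $O(r^{-2d})$ $r$-bumps $\Psi_\nu$, supported in cubes $Q_\nu$ of side $2r$ with distinct centres $P_\nu\in r\Z^{2d}$. Let $S_\nu$ have kernel $e^{i\lm\Phi}\Psi_\nu$.

\emph{Step 1: each cube satisfies $\|S_\nu\|\lesssim\lm^{-(d-1)/2-1/3}$.}

Move $P_\nu$ to the origin. Row and column operations close to the identity turn $\Phi_{xy}(0)$ into $\diag(I_{d-1},\eta)$ for some $\eta\in\R$. The corresponding linear changes of $x$ and $y$ preserve \eqref{nonzero}, and now
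\[\Phi\equiv x'\cdot y'+\eta\,x_dy_d+R(x,y),\]
where $R$ vanishes to third order at $0$. Thus we may regard $S_\nu$ as having the kernel $e^{i\lm x'\cdot y'}A(x',y')$, where $A(x',y')$ is the operator on $L^2(\R)$ with kernel $e^{i\lm(\eta x_dy_d+R)}\Psi_\nu$. By Lemma \ref{cv} it suffices to prove that
\begin{equation}\label{A}
\lm^{-|\mu|/2}\|\p^\mu A(x',y')\|\lesssim\lm^{-1/3}.
\end{equation}

If $c$ is an $r$-bump near $0$ and $\p$ is a first order derivative, then
\begin{equation}\label{der}
\lm^{-1/2}\p\bigl(e^{i\lm R}c\bigr)=e^{i\lm R}\bigl(ir^{-2}c\,\p R+r^2\p c\bigr).
\end{equation}
The last bracket is again an $r$-bump, because $\p R$ vanishes to second order at $0$. Hence $\lm^{-|\mu|/2}\p^\mu A$ has kernel $e^{i\lm(\eta x_dy_d+R)}c$ for some $r$-bump $c$.

Fix $x',y'$ and expand this phase to degree three in $(x_d,y_d)$ about $(0,0)$. Since $\lm=r^{-4}$, the Taylor remainder multiplied by $\lm$ has derivatives of order $k\geq0$ of size $O(r^{-k})$. Its exponential can therefore be absorbed into $c$. The mixed terms that remain are
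\[c_0x_dy_d+c_1x_d^2y_d+c_2x_dy_d^2\equiv(\gamma_1x_d+\gamma_2y_d+\gamma_0)^3,\]
where
\[\gamma_1^3=\frac{c_1^2}{3c_2},\qquad\gamma_2^3=\frac{c_2^2}{3c_1},\qquad\gamma_0=\frac{c_0}{6\gamma_1\gamma_2},\]
and $|\gamma_1|\approx|\gamma_2|\approx1$ by \eqref{nonzero}. After affine changes of $x_d$ and $y_d$, the kernel is an $r$-bump times the kernel of convolution with $e^{i\lm t^3}1_{[t_1,t_2]}(t)$, for any sufficiently large interval $[t_1,t_2]$. Now \eqref{A} follows from \eqref{bump}, \eqref{vdc} and Plancherel's theorem.

\emph{Step 2: for each $\nu$, all but $O(1)$ indices $\nu'$ satisfy $\|S_\nu S_{\nu'}^*\|\lesssim_N\lm^{-N}$.}

Say that $\nu'$ is \emph{linked} to $\nu$ if there are $(x,y)\in Q_\nu$ and $(z,y)\in Q_{\nu'}$ such that either $|z-x|\le r$ or
\begin{equation}\label{link}
|\Phi_y(z,y)-\Phi_y(x,y)|\le r|z-x|.
\end{equation}
Suppose that $\nu'$ is not linked to $\nu$. The kernel of $S_\nu S_{\nu'}^*$ is
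\[\int e^{i\lm[\Phi(x,y)-\Phi(z,y)]}\Psi_\nu(x,y)\overline{\Psi_{\nu'}(z,y)}\,dy.\]
Substitute $y=r\tilde y$ and write the exponent as $i\Lambda\psi(\tilde y)$, with
\[\Lambda=\lm r^2|z-x|\ge\lm r^3=\lm^{1/4}.\]
The amplitude is now a $1$-bump. On its support $|\nabla\psi|\ge1$ and the derivatives of $\psi$ of order at least two are bounded, so $\nabla\psi/|\nabla\psi|^2$ is bounded with all its derivatives. Integration by parts shows that the kernel, and hence the norm, is $O(\lm^{-N})$.

We now count the linked indices. Only $O(1)$ of them arise from $|z-x|\le r$. Suppose that \eqref{link} holds with $z\ne x$. As $\Phi_{xy}$ is close to $\diag(I_{d-1},0)$, the vector $z-x$ is nearly parallel to $e_d$. So $z=x+t(\omega,1)$ with $(\omega,t)\in\R^{d-1}\times\R$ small. Consider the difference quotient
\begin{align*}
G_{x,y}(\omega,t)&=t^{-1}\bigl[\Phi_y(x+t(\omega,1),y)-\Phi_y(x,y)\bigr]\\
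&=\int_0^1\bigl((\omega,1)\cdot\nabla_x\bigr)\Phi_y(x+\sigma t(\omega,1),y)\,d\sigma,
\end{align*}
which is smooth in all its variables. When these variables vanish and $\Phi=\Phi_0$, we have $\p_{\omega_k}G=e_k$ for $k<d$, while the last entry of $\p_tG$ is $\frac12\Phi_{x_dx_dy_d}\ne0$. On a small ball, the Jacobian matrix of $G_{x,y}$ thus stays close to one fixed invertible matrix, and so $G_{x,y}$ is uniformly bi-Lipschitz there.

By \eqref{link} we have $|G_{x,y}(\omega,t)|\le2r$, and therefore $|G_{P_\nu}(\omega,t)|\lesssim r$. This confines $(\omega,t)$ to a set of diameter $O(r)$ depending only on $\nu$. The same is then true of $(z,y)=(x+t(\omega,1),y)$. Such a set meets $O(1)$ cubes, which completes Step 2.

Exchanging $x$ and $y$ gives the same conclusion for $S_\nu^*S_{\nu'}$. By \eqref{cs},
\[\|e^{i\lm\Phi}\Psi\|\lesssim\max_\nu\|S_\nu\|+r^{-2d}\lm^{-N/2}\lesssim\lm^{-d/2+1/6},\]
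on taking $N=2d$.

If $P$ is non-degenerate, we use the same cubes. In Step 1 we arrange that $\Phi\equiv x\cdot y+R$, and \eqref{der} and Lemma \ref{cv} with $\mathcal H=\mathbf C$ give $\|S_\nu\|\lesssim\lm^{-d/2}$. In Step 2, \eqref{link} has no solution with $z\ne x$.
\end{proof}

\section{Dyadic decomposition of the operator}\label{decomp}

The Fourier transform in $t$ turns $T$ into the family of operators $T_\tau$, $\tau\in\R$, on $L^2(\R^{2n})$ with kernels
\[e^{i[|x-y|^{-\beta}+\tau(2\,x^\Tr Jy-\phi(x,y))]}a(x,y).\]
Choose $\chi\in C_c^\infty((1/2,2))$ with $\sum_{j\in\Z}\chi(2^jt)=1$ for $t>0$. Let $T_j$ and $T_{j,\tau}$ be obtained from $T$ and $T_\tau$ by inserting the factor $\chi(2^j|x-y|)$. Only $j\geq0$ occurs, and the size of the kernel gives $\|T_{j,\tau}\|\lesssim2^{j\alpha}$.

\begin{thm}[Key Estimate]\label{key}
Let $\phi$ be as in Theorem \ref{t1}. There is a constant $C$ such that, for all $j$ and $\tau$,
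\[\|T_{j,\tau}\|\le\begin{cases}C2^{j(\alpha-(n-1/6)\beta)}&\text{if }C^{-1}\le2^{-j(\beta+2)}|\tau|\le C,\\ C2^{j(\alpha-n\beta)}&\text{otherwise.}\end{cases}\]
\end{thm}

For fixed $\tau$ the first alternative occurs for boundedly many $j$. If $\alpha\le(n-1/6)\beta$ it follows that
\[\sup_\tau\sum_j\|T_{j,\tau}\|\lesssim1+\sum_{j\geq0}2^{-j\beta/6}<\infty.\]
By Plancherel's theorem and dominated convergence, $\sum_jT_j$ converges strongly to a bounded operator on $L^2(\h^n)$. Thus Theorem \ref{t1} follows from Theorem \ref{key} and Theorem \ref{t2}(a).

For both of these we rescale. In either of the cases (i) and (ii) we have
\[\phi(x,y)\equiv-4\,x^\Tr By+E(x,y),\]
where $E$ satisfies (i). In case (ii), $E$ is the remainder after the quadratic Taylor polynomial of $\varphi$, and $\kappa=3$. Define $\lm\ge2^{j\beta}$ and $\theta\in(-\pi/2,\pi/2)$ by
\[\lm\cos\theta=2^{j\beta},\qquad\lm\sin\theta=2^{-2j}\tau,\qquad\text{so that}\quad\tan\theta=2^{-j(\beta+2)}\tau.\]
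After conjugation by the dilation $x\mapsto2^{-j}x$, and up to unimodular factors in $x$ and in $y$, the kernel of $T_\tau$ is
\begin{equation}\label{scaled}
2^{j\alpha}e^{i\lm\Phi^\theta_j}a_j,\qquad\Phi_j^\theta=\Phi^\theta-\sin\theta\,E_j,
\end{equation}
where
\begin{gather*}
\Phi^\theta(x,y)=\cos\theta\,|x-y|^{-\beta}+2\sin\theta\;x^\Tr(J+2B)y,\\
a_j(x,y)=2^{-j(2n+\alpha)}a(2^{-j}x,2^{-j}y),\qquad E_j(x,y)=2^{2j}E(2^{-j}x,2^{-j}y).
\end{gather*}
The kernel of $T_{j,\tau}$ has the extra factor $\chi(|x-y|)$. For $1/4<|x-y|<4$ and large $j$,
\begin{equation}\label{unif}
|\p^\mu a_j|\le C_\mu,\qquad|\p^\mu E_j|\le C_\mu2^{-j(\kappa-2)}.
\end{equation}

\section{The model phase functions}\label{model}

\begin{lem}\label{hess}
Let $x\ne y$. The determinant of $\Phi^\theta_{xy}(x,y)$ is negative for $\theta=0$ and positive for $\theta=\pm\pi/2$. For $0<|\theta|\le\pi/2$, use the notation \eqref{pq} with
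\[u=\frac{x-y}{|x-y|},\qquad s=\frac\beta2\,|x-y|^{-\beta-2}\cot\theta.\]
Then the determinant has the sign of $1-(\beta+2)sm$. Where it vanishes, the rank is $2n-1$ and both numbers \eqref{third} are non-zero multiples of $F$.
\end{lem}

\begin{proof}
The mixed Hessian of $|x-y|^{-\beta}$ is $\beta|x-y|^{-\beta-2}(I-(\beta+2)uu^\Tr)$. It has one negative eigenvalue and $2n-1$ positive ones, which settles $\theta=0$. For $\theta\neq0$,
\[\Phi^\theta_{xy}=2\sin\theta\;H,\qquad H=D+J-(\beta+2)s\,uu^\Tr.\]
Since $D$ commutes with $J$, we have $(D+J)(D-J)=I+D^2$. Put
\[v=(D+J)^{-1}u=p-Jq,\qquad w=(D-J)^{-1}u=p+Jq.\]
The product of $J$ with any function of $D$ is skew-symmetric, so $Jq$ is orthogonal to $u$ and to $p$. Hence
\begin{equation}\label{vw}
u\cdot v=u\cdot w=m,\qquad|v|^2=|w|^2=|p|^2+|q|^2,\qquad v\cdot w=|p|^2-|q|^2.
\end{equation}
As $H$ is a rank one perturbation of $D+J$, its rank is at least $2n-1$, and
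\[\det H=\bigl(1-(\beta+2)sm\bigr)\prod_{i=1}^n\bigl(1+(s+2b_i)^2\bigr).\]
This gives the claims about signs, since $s=0$ when $\theta=\pm\pi/2$.

Now let $(\beta+2)sm=1$. Then $Hv=H^\Tr w=0$, and $m$ and $\cos\theta$ are non-zero. Only the term $\cos\theta\,|x-y|^{-\beta}$ contributes to \eqref{third}. At $z=x-y$, differentiation gives
\begin{multline*}
(w\cdot\nabla)(v\cdot\nabla)^2|z|^{-\beta}\\
=\beta(\beta+2)|z|^{-\beta-3}\bigl[(u\cdot w)|v|^2+2(u\cdot v)(v\cdot w)-(\beta+4)(u\cdot w)(u\cdot v)^2\bigr].
\end{multline*}
By \eqref{vw} the bracket equals $-mF$, and it is unchanged when $v$ and $w$ are exchanged.
\end{proof}

Thus, if $B$ is admissible, every point off the diagonal is either non-degenerate or a fold point for each $\Phi^\theta$.

\begin{lem}\label{adm}
If $\max b_i-\min b_i\le1/2$, then $B$ is admissible.
\end{lem}

\begin{proof}
It suffices to show that $F\ge\beta m^2$. With $v,w$ as above,
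\begin{equation}\label{Fdist}
F=\beta m^2+|v|^2-4\dist(p,\R u)^2,
\end{equation}
because $\dist(p,\R u)^2=|p|^2-m^2$. If $B$ is scalar, as in case (i), then $p\in\R u$ and we are done.

In general there is a real scalar matrix $D_0$ with $\|D-D_0\|\le1/2$. Let $v_0=(D_0+J)^{-1}u$ and $w_0=(D_0-J)^{-1}u$. Then
\[|v_0-v|=|(D_0+J)^{-1}(D-D_0)v|\le|v|/2,\]
and likewise $|w_0-w|\le|w|/2=|v|/2$. Since $p=(v+w)/2$ and $v_0+w_0\in\R u$, we get $\dist(p,\R u)\le|v|/2$.
\end{proof}

\section{Proof of Theorem \ref{key}}

By the trivial bound we may assume that $j$ is large. The rescaled kernel of $T_{j,\tau}$ is supported where $|x-y|\le2$, so it suffices to estimate the operator on functions supported in a ball of radius one, uniformly in the ball. Translating $x$ and $y$ by the same vector preserves \eqref{unif}, and preserves $\Phi^\theta$ up to $\equiv$. We may therefore centre the ball at $0$ and, after a smooth cutoff in $y$, assume that the amplitude is supported in the compact set
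\[K=\{|y|\le2,\ 1/2\le|x-y|\le2\}\subset\Omega=\{|y|<3,\ 1/4<|x-y|<4\}.\]

Fix $\theta_0\in[-\pi/2,\pi/2]$. By Lemmas \ref{hess} and \ref{adm}, Proposition \ref{oio} applies to $\Phi_0=\Phi^{\theta_0}$ at every point of $K$. Cover $K$ by finitely many of the resulting balls and take a partition of unity. By \eqref{unif}, the phases $\Phi_j^\theta$ have uniformly bounded derivatives on $\Omega$, and they tend to $\Phi^{\theta_0}$ in $C^3(\Omega)$ as $j\to\infty$ and $\theta\to\theta_0$. Hence, for large $j$ and $\theta$ near $\theta_0$,
\[\|T_{j,\tau}\|\lesssim2^{j\alpha}\lm^{-n+1/6}.\]
By compactness of $[-\pi/2,\pi/2]$, this holds uniformly in $\theta$.

If $\theta_0$ is $0$ or $\pm\pi/2$, every point of $K$ is non-degenerate. For $\theta$ near these three values the bound therefore improves to $2^{j\alpha}\lm^{-n}$. Since $\lm\ge2^{j\beta}$ and $\tan\theta=2^{-j(\beta+2)}\tau$, the theorem follows. \qed

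\section{Remarks}\label{remarks}

The discrepancy with \cite{LL} arises in \S5 of that paper, where the determinant is computed after rotating $u$ to $e_1$. As its authors observe in their \S6, the rotation has to commute with the other matrices present. This can be arranged for every $u$ only when $B$ is scalar.

In (i) one may allow $U$ to be any open neighbourhood of the diagonal containing the support of $a$. Indeed, $a_j$ then vanishes to infinite order on the complement of $2^jU$, uniformly in $j$. Smoothly removing the part of $a_j$ within distance $O(2^{-\epsilon j})$ of that complement preserves its derivative bounds, and changes $T_{j,\tau}$ by $O(2^{-jN})$ for every $N$. We may then cut off $E_j$ at the same scale. For small $\epsilon$, the finitely many derivatives of $E_j$ needed in Proposition \ref{oio} still tend to zero.

We have not determined the optimal range of $\alpha$ when $B$ is not admissible.

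\section{Proof of Theorem \ref{t2}}

We test the operator on a box, in the manner of Knapp's example.

\begin{lem}\label{knapp}
Let $\Phi$ (real) and $\Psi$ have bounded derivatives on a ball of fixed radius about $P\in\R^d\times\R^d$, with $|\Psi(P)|\gtrsim1$. Suppose that $\Phi_{xy}(P)v=0$ and $w^\Tr\Phi_{xy}(P)=0$ for unit vectors $v,w$, and that both numbers \eqref{third} have modulus at most $\delta$, where $\delta\ge\lm^{-1/4}$ and $\lm\geq1$. Then the restriction of $e^{i\lm\Phi}\Psi$ to some product set inside the ball has norm $\gtrsim\delta^{-1/3}\lm^{-d/2+1/6}$.
\end{lem}

\begin{proof}
Translate and rotate so that $P=0$ and $v=w=e_d$. For a small constant $c$ let
\[W=\{x:|x'|\le c\lm^{-1/2},\ |x_d|\le c(\lm\delta)^{-1/3}\}.\]
On $W\times W$ every coordinate has modulus at most $c\lm^{-1/4}$. Expand $\Phi$ to degree three. The mixed quadratic terms involve only $x',y'$. Each mixed cubic term either contains a primed variable, or is $x_d^2y_d$ or $x_dy_d^2$ with a coefficient of modulus at most $\delta$. All these terms, and the remainder, are $O(c^2/\lm)$ on $W\times W$. So, up to unimodular factors in $x$ and in $y$, the kernel differs there from $\Psi(P)$ by at most $|\Psi(P)|/2$. Its norm is therefore $\gtrsim|W|\approx\delta^{-1/3}\lm^{-d/2+1/6}$.
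\end{proof}

Let $f,g\in L^2(\R^{2n})$ have disjoint compact supports. For Schwartz functions $h$ on $\R$,
\[\langle T(f\otimes h),g\otimes h\rangle=\frac1{2\pi}\int\langle T_\tau f,g\rangle\,|\widehat h(\tau)|^2\,d\tau.\]
As $\langle T_\tau f,g\rangle$ is continuous in $\tau$, it follows that $|\langle T_\tau f,g\rangle|\le\|T\|\,\|f\|_2\|g\|_2$ for every $\tau$.

Suppose now that for all large $j$ we have an angle $\theta_j$, bounded away from $\pm\pi/2$, and a point $P_j=(u_j,0)$ with $|u_j|=1$ at which the mixed Hessian of $\Phi_j^{\theta_j}$ is singular. Take $\tau=2^{j(\beta+2)}\tan\theta_j$, so that $\lm\approx2^{j\beta}$. Ellipticity gives $|a_j(P_j)|\gtrsim1$, so Lemma \ref{knapp} applies to \eqref{scaled} and yields
\begin{equation}\label{lower}
\|T\|\gtrsim\delta_j^{-1/3}\,2^{j(\alpha-(n-1/6)\beta)}.
\end{equation}
Here $\delta_j$ is the maximum of $\lm^{-1/4}$ and the moduli of the numbers \eqref{third} at $P_j$, formed with unit null vectors.

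(a) Fix a unit vector $u$. By Lemma \ref{hess}, $\det\Phi^\theta_{xy}(u,0)$ is negative at $\theta=0$ and positive at some $\theta^*\in(0,\pi/2)$. The same is true of $\Phi_j^\theta$ for large $j$, so its determinant vanishes at some $\theta_j\in(0,\theta^*)$. Since $\delta_j\lesssim1$, \eqref{lower} forces $\alpha\le(n-1/6)\beta$.

(b) Choose $s,u$ with $(\beta+2)sm=1$ and $F=0$, and define $\theta$ by $s=\frac\beta2\cot\theta$, $0<|\theta|<\pi/2$. By \eqref{Fdist}, $p\notin\R u$. But $m$ is a quadratic form in $u$ with gradient $2p$, so $u$ is not a critical point of $m$ on the unit sphere. Hence $\det\Phi^\theta_{xy}(\cdot,0)$ takes both signs in every neighbourhood of $u$ on the sphere. By \eqref{unif} we can therefore take $\theta_j=\theta$ and $u_j\to u$. The rank at $(u,0)$ is $2n-1$, so the unit null vectors at $P_j$ converge, up to sign, to those of $\Phi^\theta_{xy}(u,0)$. As $F=0$, Lemma \ref{hess} shows that $\delta_j\to0$. Now \eqref{lower} forces $\alpha<(n-1/6)\beta$.

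(c) Here $E_j=0$ near $(u,0)$ for large $j$. In (b) we may then take $u_j=u$ and $\delta_j=\lm^{-1/4}$, and \eqref{lower} becomes $\|T\|\gtrsim2^{j(\alpha-(n-1/4)\beta)}$.

Finally, given $n\ge2$ and $\beta>0$, put
\[c=\sqrt{\frac2{\beta+4}},\qquad s=\frac2{(\beta+2)c},\qquad b_1=\frac{1-s}2,\qquad b_2=\dots=b_n=-\frac{1+s}2.\]
Then $D$ has the two eigenvalues $\pm1$. Since $0<c<1$, there is a unit vector $u$ with $u^\Tr Du=c$. For this vector $q=u/2$, $p=Du/2$ and $m=c/2$, so
\[(\beta+2)sm=1,\qquad F=\tfrac14+\tfrac12-\tfrac34=0.\]
Thus $B$ is not admissible. The choice $n=2$, $\beta=4$ gives $b_1=1/6$ and $b_2=-5/6$, which is the example in the introduction. \qed

\begin{thebibliography}{99}

\bibitem{CV} A.~P. Calder\'on and R.~Vaillancourt, \emph{On the boundedness of pseudo-differential operators}, J. Math. Soc. Japan 23 (1971), 374--378.

\bibitem{Ch} W.~Choi, \emph{Oscillating convolution operators on the Heisenberg group}, arXiv:1204.5654.

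\bibitem{Co} A.~Comech, \emph{Optimal regularity of Fourier integral operators with one-sided folds}, arXiv:math/0609025.

\bibitem{Cu} S.~Cuccagna, \emph{$L^2$ estimates for averaging operators along curves with two-sided $k$-fold singularities}, Duke Math. J. 89 (1997), 203--216.

\bibitem{F} C.~Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970), 9--36.

\bibitem{GS} D.~Geller and E.~M. Stein, \emph{Singular convolution operators on the Heisenberg group}, Bull. Amer. Math. Soc. 6 (1982), 99--103.

\bibitem{GrS} A.~Greenleaf and A.~Seeger, \emph{Oscillatory and Fourier integral operators with degenerate canonical relations}, arXiv:math/0205105.

\bibitem{H} L.~H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. 11 (1973), 1--11.

\bibitem{H3} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

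\bibitem{LL} N.~Laghi and N.~Lyall, \emph{Strongly singular Radon transforms on the Heisenberg group and folding singularities}, arXiv:math/0610908. All references are to the arXiv version.

\bibitem{Ly} N.~Lyall, \emph{A class of strongly singular Radon transforms on the Heisenberg group}, Proc. Edinb. Math. Soc. 50 (2007), 429--457.

\bibitem{MT} R.~B. Melrose and M.~E. Taylor, \emph{Near peak scattering and the corrected Kirchhoff approximation for a convex obstacle}, Adv. Math. 55 (1985), 242--315.

\bibitem{PS} Y.~Pan and C.~D. Sogge, \emph{Oscillatory integrals associated to folding canonical relations}, Colloq. Math. 60/61 (1990), 413--419.

\bibitem{PhS} D.~H. Phong and E.~M. Stein, \emph{Radon transforms and torsion}, Internat. Math. Res. Notices (1991), no.~4, 49--60.

\bibitem{St} E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

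\bibitem{W} S.~Wainger, \emph{Special trigonometric series in $k$ dimensions}, Mem. Amer. Math. Soc. 59 (1965).

\end{thebibliography}

\end{document}
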